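# Gravitational Edge Mode in $\mathcal N=1$ Jackiw–Teitelboim Supergravity at Finite Cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the action of the gravitational edge mode in $\mathcal N=1$ Jackiw–Teitelboim (JT) supergravity on the disk, without expanding in the cutoff or in the size of the wiggles. We first show that the super-extrinsic curvature gives a well-posed Dirichlet variational principle in superconformal gauge and obeys an exact super-Riccati equation. For every boundary with geodesic curvature $K>-1$, we then construct a real super-reparametrization from a supersymmetric Gauss map. In this variable the full off-shell action is a square root of the finite-temperature super-Schwarzian action. With the path integral measure fixed by radial invariance and by its large-cutoff limit, we compute the disk partition function to all loop orders. It agrees with the $T\bar T$-deformed super-Schwarzian theory.

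## 1 Introduction

JT gravity [1] is one of the few theories of quantum gravity whose path integral can be evaluated. On the disk its dynamics reduces to a boundary mode with a Schwarzian action [2], and the integral over this mode is one-loop exact [3]. In the $\mathcal N=1$ theory the same role is played by the super-Schwarzian [4–6].

This boundary mode can be understood as a gravitational edge mode [7]. Lee, Sivakumar and Yoon [8] derived its finite-temperature action in $\mathcal N=1$ JT supergravity at leading order in the cutoff $\epsilon$, where the boundary stays close to the edge of the super-Poincaré disk. They left open the dynamics of large wiggles. They also asked whether the super-extrinsic curvature of [5] is a valid Gibbons–Hawking term.

Much more is known about finite cutoff in the bosonic theory, where it is related to the $T\bar T$ deformation [9–11]. Ref. [10] expanded the extrinsic curvature in the Schwarzian of the complex boundary coordinate and argued that derivative terms drop out of the path integral. Ref. [12] kept these terms through a Riccati equation and computed the boundary path integral at one loop. Ref. [13] found a closed-form phase space action and listed its supersymmetric extension as an open problem. The finite-cutoff partition functions of JT supergravity that we know of [9,14] take the $T\bar T$ deformation as their starting point.

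In this paper we work directly with the supergravity action. For a boundary of proper length $L$, constant dilaton $\Phi_b$ and geodesic curvature $K>-1$, we show that

$$
I_{\rm sJT}=-\Phi_b\Big(\sqrt{L^2+4\pi^2h}-L\Big),\qquad 
h=\frac2\pi\oint d\varphi\, d\eta\,\Big(\mathrm{sSch}[\tau,\xi]+\frac14\xi(\mathcal D_\eta\xi)^3\Big),
\tag{1.1}
$$

where $(\tau,\xi)$ is a real super-reparametrization built from the curve. This identity holds off shell, and no derivative or fermionic term is dropped. Its leading term at large $L$ is the action of [8]. With the measure specified in Section 4.1 it gives, to all orders in $1/\Phi_b$ at finite $L$,

$$
Z\simeq 2\pi^{3/2}\,\frac{\Phi_bL}{M}\,I_1(\Phi_bM)\,e^{-\Phi_bL},\qquad M\equiv\sqrt{L^2+4\pi^2}.
\tag{1.2}
$$

The geometric idea comes from Epstein's hyperbolic Gauss map [15]. Vargas Pallete, Wang and Wolfram [16] used it to relate the bosonic Schwarzian action to lengths and areas of curves. We extend this construction to superspace and use it to evaluate the finite-cutoff path integral.

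Section 2 reviews the bosonic case. Section 3 treats the variational principle, the super-Riccati equation and the derivation of (1.1). Section 4 gives the $osp(2|1)$ BF description and the partition function, and Section 5 concludes. The appendices contain superspace identities and the reconstruction of the boundary from the edge mode.

## 2 Review: Edge Mode in Bosonic JT Gravity at Finite Cutoff

We normalize the Euclidean action as

$$
I_{\rm JT}=-\frac12\int_{\mathcal M}\sqrt g\,\Phi(R+2)-\oint ds\,\Phi(K-1),
\tag{2.1}
$$

where $s\sim s+L$ is proper length and $\Phi=\Phi_b$ on the boundary. Once the dilaton imposes $R=-2$, the action is $-\Phi_b(Q-L)$ with $Q=\oint K\,ds$. The Schwarzian limit is $L=\beta/\epsilon$ and $\Phi_b=\phi_r/\epsilon$ with $\epsilon\to0$.

For a curve $z(s)$ in the upper half plane, the curvature obeys the Riccati equation [12]

$$
\mathrm{Sch}[z;s]=\tfrac12(K^2-1)+iK' .
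\tag{2.2}
$$

Its iterative solution is an infinite derivative expansion in the complex variable $z(s)$.

A real variable is obtained by following each outward normal geodesic to its endpoint $\tau$ at infinity [15,16]. If $K>-1$ these geodesics do not focus, and the metric along them has the Fefferman–Graham form

$$
\frac{d\rho^2}{\rho^2}+\Big(\rho-\frac{\mathcal L(\varphi)}{\rho}\Big)^2d\varphi^2,\qquad 
\mathcal L=\frac12\mathrm{Sch}[\tau;\varphi]+\frac14(\partial_\varphi\tau)^2 .
\tag{2.3}
$$

The curve lies at constant $\rho$, where

$$
ds=(\rho-\mathcal L/\rho)\,d\varphi,\qquad K\,ds=(\rho+\mathcal L/\rho)\,d\varphi .
\tag{2.4}
$$

It follows that $Q^2-L^2=8\pi\oint\mathcal L\,d\varphi$. The time $\varphi$ depends on the configuration, like the dynamical coordinates of $T\bar T$ holography [17]. We will not assume these formulas below; they reappear when the fermions are set to zero.

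## 3 $\mathcal N=1$ JT Supergravity and Edge Mode at Finite Cutoff

We use the superconformal gauge of [8], with line element $4e^{2\Sigma}|dz+\theta d\theta|^2$ and $D=\partial_\theta+\theta\partial_z$. Complex conjugation preserves the order of odd factors. The *body* of a quantity is its value when all odd variables are set to zero, and inequalities always refer to bodies.

The boundary is a Neveu–Schwarz supercircle $(s,\vartheta)\sim(s+L,-\vartheta)$. We write $\mathcal D=\partial_\vartheta+\vartheta\partial_s$ and denote $\partial_s$ by a prime. The boundary conditions are

$$
\mathcal Dz=\theta p,\qquad 2e^{\Sigma}p\bar p=1,\qquad \Phi=\Phi_b,\qquad\text{where}\quad p\equiv\mathcal D\theta .
\tag{3.1}
$$

The first two are those of [8], written in proper length $s=u/\epsilon$, and we impose them exactly. The first implies $z'+\theta\theta'=p^2$. It also implies that $\mathcal D=pD+\bar p\bar D$ on bulk superfields.

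The tangent vector has phase $p/\bar p$, and the spin connection pulls back to $-i(pD-\bar p\bar D)\Sigma$. The covariant rate of rotation of the tangent is therefore

$$
\mathcal K=-i\Big[\mathcal D\log\frac p{\bar p}+(pD-\bar p\bar D)\Sigma\Big].
\tag{3.2}
$$

This is the super-extrinsic curvature of [5,8] multiplied by the norm of the tangent vector, which equals one here.

A superconformal change of chart sends $p\to pD\tilde\theta$ and $\Sigma\to\Sigma-\log|D\tilde\theta|^2$, and leaves (3.2) unchanged. Under a superconformal reparametrization of the boundary, $\mathcal K$ scales like $\mathcal D$, which is inverse to the scaling of $ds\,d\vartheta$. Hence $ds\,d\vartheta\,\mathcal K$ is invariant, and no separate boundary Berezinian is needed. The action is

$$
I_{\rm sJT}=4\int_{\mathcal M}\Phi\,(D\bar D\Sigma-ie^\Sigma)-\oint ds\,d\vartheta\,\Phi\,\mathcal K ,
\tag{3.3}
$$

with the bulk integral defined in Appendix A.

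### 3.1 Variational Principle

By a partition of unity it is enough to consider variations supported in one chart. Near the boundary we choose a chart in which the boundary is $z=\bar z=x$, $\theta=\bar\theta$. We parametrize it by $(x,\theta)$, so that $p=\bar p=1$ and $\mathcal K=D_\perp\Sigma$, with $D_\perp\equiv-i(D-\bar D)$.

For even superfields $F$ and $G$ one has

$$
4FD\bar DG=2D(F\bar DG)-2\bar D(FDG)-2(DF\bar DG-\bar DFDG).
$$

The Stokes formula (A.2) then gives

$$
4\int_{\mathcal M}FD\bar DG-\oint F\,D_\perp G=-2\int_{\mathcal M}(DF\bar DG-\bar DFDG).
\tag{3.4}
$$

The right side is symmetric in $F$ and $G$. Taking $F=\Phi$ and $G=\delta\Sigma$, we find

$$
\delta I_{\rm sJT}=4\int_{\mathcal M}\Big[\delta\Phi\,(D\bar D\Sigma-ie^\Sigma)+\delta\Sigma\,(D\bar D\Phi-ie^\Sigma\Phi)\Big]-\oint\big(\delta\Phi\,\mathcal K+\delta\Sigma\,D_\perp\Phi\big).
\tag{3.5}
$$

All normal derivatives of the variations have cancelled. For a given boundary embedding, the conditions (3.1) set $\delta\Phi=\delta\Sigma=0$ on the boundary, so the last term vanishes.

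Thus $\mathcal K$ is a Gibbons–Hawking term at any cutoff, which answers the question of [8] in the gauge used there. The remaining variation, that of the embedding, is the variation of the edge mode. Boundary terms for the component theory were obtained by a different method in [18].

### 3.2 Wiggling Boundary

The dilaton imposes $D\bar D\Sigma=ie^\Sigma$, so $\mathcal M$ is immersed in the super-Poincaré disk and the bulk action vanishes. The Cayley map $(z,\theta)\mapsto\big(z-i,\,(1+i)\theta\big)/(z+i)$ identifies that disk with the super upper half plane,

$$
e^{-\Sigma}=Y\equiv-i(z-\bar z-\theta\bar\theta).
\tag{3.6}
$$

Direct differentiation gives

$$
\lambda\equiv D\Sigma=\bar D\Sigma=\frac{i(\theta-\bar\theta)}{Y},\qquad D\lambda=-\bar D\lambda=\frac iY .
\tag{3.7}
$$

Applying $\mathcal D$ to $2p\bar p=Y$, we can rewrite (3.2) as

$$
\mathcal K=-2i\,(\mathcal D\log p+p\lambda).
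\tag{3.8}
$$

Write $p/\bar p=e^{i\alpha}$. By (3.2) and (3.7), the body of $\mathcal D\mathcal K$ is $\alpha'+\cos\alpha-1$. This equals $K-1$, where $K$ is the geodesic curvature of the body curve. The bosonic counterterm is therefore already contained in $\mathcal K$.

We now attach a moving frame to the curve. Let $V=(1,z,\theta)$ and define

$$
\Psi=\frac Vp\equiv X+iW,\qquad \Xi=DV+\lambda V=(\lambda,\ \theta+\lambda z,\ 1+\lambda\theta),
\tag{3.9}
$$

with $X$ and $W$ real. The vector $\Xi$ is also real, because $\bar\lambda=\lambda$, $\lambda(\theta-\bar\theta)=0$ and $\lambda(z-\bar z)=\bar\theta-\theta$.

From (3.7) we get $\bar D\Xi=-iV/Y$, and by conjugation $D\Xi=i\bar V/Y$. Together with (3.8) and $2p\bar p=Y$, this gives

$$
\mathcal D\Psi=\Xi-\tfrac i2\mathcal K\Psi,\qquad \mathcal D\Xi=\tfrac i2(\bar\Psi-\Psi).
\tag{3.10}
$$

The real and imaginary parts are the super-Frenet equations

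$$
\mathcal DX=\Xi+\tfrac12\mathcal KW,\qquad \mathcal DW=-\tfrac12\mathcal KX,\qquad \mathcal D\Xi=W .
\tag{3.11}
$$

For vectors $A,B$ with the grading of $V$, and a vector $\Xi$ with the opposite grading, the $OSp(2|1)$-invariant pairings are

$$
\begin{aligned}
\langle A,B\rangle&=A_1B_2-A_2B_1+A_3B_3,\\
(A|\Xi)&=A_1\Xi_2-A_2\Xi_1-A_3\Xi_3,\\
\|\Xi\|^2&=\Xi_3^2-2\Xi_1\Xi_2 .
\end{aligned}
\tag{3.12}
$$

For an odd scalar $\gamma$ they satisfy $\langle A,\gamma\Xi\rangle=\gamma(A|\Xi)$ and $(A|\gamma B)=\gamma\langle A,B\rangle$. Substituting (3.9) gives $\langle\bar V,V\rangle=iY$, $(V|\Xi)=0$ and $\|\Xi\|^2=1$. The frame is thus normalized as

$$
\langle X,W\rangle=\|\Xi\|^2=1,\qquad (X|\Xi)=(W|\Xi)=0 .
\tag{3.13}
$$

Acting twice more with $\mathcal D$ on the first equation of (3.10), we obtain

$$
\Psi'=W-\tfrac i2(\mathcal D\mathcal K)\Psi+\tfrac i2\mathcal K\,\Xi,\qquad
\mathcal D^3\Psi=-\Big(\tfrac12\mathcal K+\tfrac14\mathcal K\mathcal D\mathcal K+\tfrac i2\mathcal K'\Big)\Psi .
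\tag{3.14}
$$

The first component of $\Psi$ is $1/p$. It satisfies $\mathcal D^3(1/p)=-S/p$, where

$$
S=\mathrm{sSch}[z,\theta]=\frac{\mathcal D^4\theta}{\mathcal D\theta}-2\frac{\mathcal D^2\theta\,\mathcal D^3\theta}{(\mathcal D\theta)^2}.
\tag{3.15}
$$

We arrive at the super-Riccati equation

$$
2S=\mathcal K+\tfrac12\mathcal K\mathcal D\mathcal K+i\mathcal K' .
\tag{3.16}
$$

It holds for every curve obeying (3.1) and reduces to (2.2) without fermions. It has the form of the super-Gardner map of the $\mathcal N=1$ KdV hierarchy [19].

Iterating in the number of derivatives gives

$$
\mathcal K=2S-2iS'-2(S''+S\mathcal DS)+2i(S''+2S\mathcal DS)'+\cdots .
$$

We iterate once more, drop total derivatives, and rescale to $u=\epsilon s$ with $\vartheta$ rescaled accordingly. The result is

$$
I_{\rm sJT}=-2\phi_r\oint du\,d\vartheta\,\Big[S-\epsilon^2S\mathcal DS+\epsilon^4\big(2S(\mathcal DS)^2-\partial_uS\,\mathcal D\partial_uS\big)+\cdots\Big],
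\tag{3.17}
$$

where $S$ and $\mathcal D$ now refer to the rescaled coordinates. This series is written in the complex variables $(z,\theta)$. We next find real variables in which the action takes a closed form.

### 3.3 Edge Mode from the Super-Gauss Map

Write $\tfrac12\mathcal K=\chi+\vartheta b$ and set $a=1+b$. In this subsection $X,W,\Xi$ denote values at $\vartheta=0$. Applying $\mathcal D$ to (3.11) gives

$$
X'=aW,\qquad W'=-bX+\chi\,\Xi,\qquad \Xi'=-\chi X .
\tag{3.18}
$$

By the Neveu–Schwarz identification, $X$, $W$ and $\chi$ are antiperiodic in $s$, while $\Xi$ and $b$ are periodic.

The body of $a$ is $(1+K)/2$. **From now on we assume $K>-1$**, so that $a>0$. This includes every convex curve, and the whole Schwarzian regime $K=1+O(\epsilon^2)$. Define

$$
\rho=\frac1{2\pi}\oint a\,ds,\qquad \varphi=\frac1\rho\int_0^sa\,ds,\qquad \mathcal L=\frac{\rho^2b}a,\qquad \mathcal G=\frac{\rho^{3/2}\chi}a .
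\tag{3.19}
$$

The new time $\varphi$ has period $2\pi$, and a dot will denote $\partial_\varphi$.

We do not extend $s\mapsto\varphi$ to a superconformal map of the physical boundary. Instead we introduce a new odd coordinate $\eta$, with $\mathcal D_\eta=\partial_\eta+\eta\partial_\varphi$, and regroup the components into the real superfields

$$
U=\rho^{-1/2}X+\eta\,\Xi,\qquad \mathcal S=\mathcal G+\eta\mathcal L .
$$

With $U_0=\rho^{-1/2}X$, the system (3.18) reads

$$
\dot U_0=\rho^{1/2}W,\qquad \ddot U_0=-\mathcal LU_0+\mathcal G\,\Xi,\qquad \dot\Xi=-\mathcal GU_0 .
$$

The last two equations are the components of the super-Hill equation

$$
(\mathcal D_\eta^3+\mathcal S)\,U=0 .
\tag{3.20}
$$

We now show that $U$ defines a super-reparametrization. The Leibniz rule gives

$$
\begin{aligned}
\mathcal D_\eta(U|\mathcal D_\eta U)&=\langle U,\dot U\rangle-\|\mathcal D_\eta U\|^2,\\
\mathcal D_\eta\langle U,\dot U\rangle&=(U|\mathcal D^3_\eta U)-(\dot U|\mathcal D_\eta U).
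\end{aligned}
\tag{3.21}
$$

Here $(U|\mathcal D_\eta^3U)=-\mathcal S\langle U,U\rangle=0$. By (3.13), both right sides then vanish at $\eta=0$. The values of $(U|\mathcal D_\eta U)$ and $\langle U,\dot U\rangle$ at $\eta=0$ are also fixed by (3.13). Hence, as superfields,

$$
(U|\mathcal D_\eta U)=0,\qquad \langle U,\dot U\rangle=1 .
\tag{3.22}
$$

The body of $(U_1,U_2)$ never vanishes, so we may write $U=R\,(\sqrt2\cos\frac\tau2,\sqrt2\sin\frac\tau2,\xi)$ with $R>0$. The conditions (3.22) become

$$
\mathcal D_\eta\tau=\xi\mathcal D_\eta\xi,\qquad R^2(\dot\tau+\xi\dot\xi)=1 .
$$

The first says that $(\tau,\xi)$ is superconformal, and the second then gives $R\,\mathcal D_\eta\xi=\pm1$. The sign is positive because $\Xi_3$ has body $1$. Therefore

$$
U=\frac{1}{\mathcal D_\eta\xi}\Big(\sqrt2\cos\frac\tau2,\ \sqrt2\sin\frac\tau2,\ \xi\Big).
\tag{3.23}
$$

Each entry $F$ in the bracket obeys $D_\xi^3F=-\frac14\xi F$, where $D_\xi=\partial_\xi+\xi\partial_\tau$. Comparing (3.20) with the identity (A.3), we find

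$$
\mathcal S=\mathrm{sSch}[\tau,\xi]+\tfrac14\xi(\mathcal D_\eta\xi)^3 .
\tag{3.24}
$$

In particular $\oint\mathcal L\,d\varphi=\pi h/2$, with $h$ as in (1.1).

It remains to find the winding number. Since $U(\varphi+2\pi,-\eta)=-U(\varphi,\eta)$, one period sends $\xi\to-\xi$ and $\tau\to\tau+2\pi n$. As $\tau$ is increasing, $n$ is the number of zeros of the body of $X_1$ in one period.

The boundary of an immersed disk has turning number one. In the body $p^2=z'$, so $X_1+iW_1=1/p$ makes half a clockwise turn in one period. At a zero of $X_1$ we have $X_1'=aW_1$ with $a>0$, so every crossing of the imaginary axis is clockwise. There is thus exactly one crossing, and $n=1$. This shows that $(\tau,\xi)\in\mathrm{SDiff}(S^{1|1})$.

The action now follows from $a\,ds=\rho\,d\varphi$ and $b\,ds=\mathcal L\,d\varphi/\rho$. Define $Q\equiv L+\oint ds\,d\vartheta\,\mathcal K$. Then

$$
L=\oint(a-b)\,ds=2\pi\rho-\frac{\pi h}{2\rho},\qquad Q=\oint(a+b)\,ds=2\pi\rho+\frac{\pi h}{2\rho},
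\tag{3.25}
$$

so that $Q^2=L^2+4\pi^2h$. By the Gauss–Bonnet theorem the body of $Q$ is $2\pi$ plus the area of the disk, which selects the positive root. We obtain the exact edge mode action

$$
\boxed{\;I_{\rm sJT}=-\Phi_b\Big(\sqrt{L^2+4\pi^2h[\tau,\xi]}-L\Big)\;}
\tag{3.26}
$$

The change of variables loses no information. Appendix B shows that it is a bijection between the following two sets:

- closed curves obeying (3.1), with turning number one and $K>-1$;
- triples $(\rho,\tau,\xi)$ with $\rho>0$, $\rho^2>\mathcal L$ and $\mathcal D_\eta\xi>0$, where $\tau$ is taken modulo $4\pi$.

At $\vartheta=\eta=0$ the inverse map is

$$
z=\frac{\rho U_2+i\dot U_2}{\rho U_1+i\dot U_1},\qquad \theta=\frac{\rho U_3+i\dot U_3}{\rho U_1+i\dot U_1}.
\tag{3.27}
$$

For example, $(\tau,\xi)=(\varphi,\eta)$ has $h=1$ and gives the circle of radius $r=\log2\rho$. Equation (3.25) then returns $L=2\pi\sinh r$ and $Q=2\pi\cosh r$, as it should.

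At fixed $L$ the constant $\rho=(L+Q)/4\pi$ is determined by $(\tau,\xi)$, and (3.26) is a monotonic function of $h$. The equation of motion of $(\tau,\xi)$ is therefore the super-Schwarzian equation at every cutoff. In the Schwarzian limit $\varphi\to2\pi u/\beta$, and

$$
I_{\rm sJT}=-\frac{2\pi^2\phi_r}{\beta}\,h+\frac{2\pi^4\phi_r\epsilon^2}{\beta^3}\,h^2+O(\epsilon^4).
\tag{3.28}
$$

For $\beta=2\pi$ and $\phi_r=2$, the first term is the functional found in [8], up to an additive constant. That work evaluates a fixed dilaton solution on the curve and then inverts the reparametrization. With a constant boundary dilaton, no inversion is needed.

### 3.4 $OSp(2|1)$ Gauging and Radial Displacement

An isometry acts on $\Psi$ by a constant real $OSp(2|1)$ matrix and leaves $\mathcal K$ unchanged. It therefore fixes $\rho$ and $\varphi$, and acts on $U$ by the same matrix. By (3.23) this is a super-Möbius transformation of $(\tau,\xi)$. The $OSp(2|1)$ gauging thus receives no cutoff correction, and the edge mode takes values in

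$$
\mathcal O=\mathrm{SDiff}(S^{1|1})/OSp(2|1).
$$

The parameter $\rho$ also has a geometric meaning. At $\vartheta=0$ and fixed $(\tau,\xi)$ we have $\Psi=\rho^{1/2}U_0+i\rho^{-1/2}\dot U_0$, so $\rho\,\partial_\rho\Psi=\frac12\bar\Psi$. Hence

$$
\rho\,(\partial_\rho z+\theta\partial_\rho\theta)=\tfrac12p^2\langle\Psi,\bar\Psi\rangle=-i(z'+\theta\theta').
\tag{3.29}
$$

The right side is the outward unit normal. Rescaling $\rho\to e^r\rho$ therefore moves the curve outward by proper distance $r$ and leaves the edge mode fixed. As $\rho\to\infty$, (3.27) gives $z\to\tan\frac\tau2$, which identifies $(\tau,\xi)$ as a supersymmetric Gauss map.

## 4 $osp(2|1)$ BF Description and Path Integral

By (3.13), the frame at $\vartheta=0$ is an element $g$ of $OSp(2|1)$. Equation (3.18) determines its Maurer–Cartan form:

$$
g=\left[\begin{array}{cc|c}X_1&W_1&-\Xi_1\\X_2&W_2&-\Xi_2\\\hline X_3&W_3&\Xi_3\end{array}\right],\qquad
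g^{-1}g'=\left[\begin{array}{cc|c}0&-b&\chi\\a&0&0\\\hline0&\chi&0\end{array}\right],\qquad a-b=1 .
\tag{4.1}
$$

This is the finite-cutoff boundary condition on the BF connection. Multiplying $g$ on the right by $\mathrm{diag}(\rho^{-1/2},\rho^{1/2},1)$ and passing to the time $\varphi$ replaces $(a,b,\chi)$ by $(1,\mathcal L,\mathcal G)$. The asymptotic AdS condition of [6,8] therefore holds exactly at finite cutoff, provided one uses the time $\varphi$.

### 4.1 Path Integral Measure

The action does not determine the measure, so we must specify one. We require two properties of the measure on boundary curves without a marked point:

1. It is invariant under normal displacement of the curve.
2. As $L\to\infty$ it reproduces the standard symplectic measure $d\mu$ on $\mathcal O$.

By Section 3.4, the first property forces the form $(d\rho/\rho)\,d\mu'$ with $d\mu'$ independent of $\rho$. Choosing the origin of boundary time uniformly in proper length gives a further factor $L$. From (3.25), the partition function at fixed length is

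$$
Z=L\int_0^\infty\frac{d\rho}\rho\int_{\mathcal O}d\mu'\ \delta\Big(L-2\pi\rho+\frac{\pi h}{2\rho}\Big)\,e^{\pi\Phi_bh/\rho}.
\tag{4.2}
$$

Since $\rho\,\partial_\rho L=Q$, integrating over $\rho$ near the round boundary leaves the weight

$$
d\mu'\ \frac LQ\,e^{\Phi_b(Q-L)},\qquad Q=\sqrt{L^2+4\pi^2h}.
\tag{4.3}
$$

The ratio $L/Q$ tends to one at large $L$, so the second property sets $d\mu'=d\mu$. The two requirements thus fix the measure.

The Wheeler–DeWitt equation selects the same factor $1/Q$. With the flat ordering quoted in [12], a weight $w(L,h)\,e^{\Phi_bQ}$ for unmarked curves obeys

$$
(\partial_L\partial_{\Phi_b}-L\Phi_b)\,w\,e^{\Phi_bQ}=\partial_L(Qw)\,e^{\Phi_bQ}.
$$

This vanishes exactly when $Qw$ is independent of $L$.

The integral (4.2) runs over all of $\mathcal O$, as in the super-Schwarzian theory. Where $\rho^2>\mathcal L$ fails, (3.27) describes curves that may have cusps, and $L$ is a signed length. The loop expansion depends only on the Taylor series of (4.3) about the round boundary, so it is insensitive to these configurations.

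### 4.2 Disk Partition Function

We use one external result. Stanford and Witten [3] showed that, with a suitable constant normalization of $d\mu$,

$$
\int_{\mathcal O}d\mu\ e^{th}=t^\nu e^t,\qquad \nu=\tfrac12 .
\tag{4.4}
$$

The bosonic Schwarzian obeys the same formula with $\nu=\frac32$. We keep $\nu$ general to treat both theories, and continue (4.4) analytically to $\mathrm{Re}\,t>0$.

We define (4.2) by writing the delta function as a Fourier integral and integrating over $\mathcal O$ first. This integral has the form (4.4) with $\mathrm{Re}\,t=\pi\Phi_b/\rho>0$. Moreover,

$$
t^\nu e^t=\frac1{\Gamma(-\nu)}\int_{-\infty}^1dh\,(1-h)^{-\nu-1}e^{th},
$$

where the endpoint singularity is defined by analytic continuation in $\nu$. We may therefore replace $d\mu$ by $(1-h)^{-\nu-1}dh/\Gamma(-\nu)$ on $h\le1$.

Now change variables from $\rho$ to $Q=4\pi\rho-L$. The delta function sets $h=(Q^2-L^2)/4\pi^2$, with Jacobian $2\rho/\pi$. This reduces the path integral to

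$$
Z=\frac{L}{2\pi^2\,\Gamma(-\nu)}\int_{-L}^{M}dQ\,\Big(\frac{M^2-Q^2}{4\pi^2}\Big)^{-\nu-1}e^{\Phi_b(Q-L)} .
\tag{4.5}
$$

The endpoint $Q=M$ is the round boundary, and it generates the whole loop expansion.

Let $\widehat Z$ be the same integral over $[-M,M]$. The difference is a distribution of finite order on $[-M,-L]$, with bounded density near $-L$, applied to $e^{\Phi_b(Q-L)}$. Hence $Z-\widehat Z=O(e^{-2\Phi_bL})$ as $\Phi_b\to\infty$ at fixed $L$. Poisson's integral for the Bessel function reads

$$
\int_{-M}^MdQ\,(M^2-Q^2)^{-\nu-1}e^{\Phi_bQ}=\sqrt\pi\,\Gamma(-\nu)\Big(\frac{\Phi_b}{2M}\Big)^{\nu+\frac12}I_{-\nu-\frac12}(\Phi_bM).
\tag{4.6}
$$

For $\nu=\frac12$ it gives

$$
\boxed{\;Z=\widehat Z+O(e^{-2\Phi_bL}),\qquad \widehat Z=2\pi^{3/2}\,\frac{\Phi_bL}{M}\,I_1(\Phi_bM)\,e^{-\Phi_bL}\;}
\tag{4.7}
$$

The first terms of the loop expansion are

$$
Z=\frac LM\sqrt{\frac{2\pi^2\Phi_b}{M}}\;e^{\Phi_b(M-L)}\Big(1-\frac3{8\Phi_bM}-\frac{15}{128\,\Phi_b^2M^2}+\cdots\Big).
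\tag{4.8}
$$

In the Schwarzian limit this becomes $t^{1/2}e^t$ with $t=2\pi^2\phi_r/\beta$.

The two-loop term can be checked without distributions. Expand (4.3) about $h=1$, and use $\int d\mu\,(h-1)^ne^{t(h-1)}=\partial_t^nt^\nu$ at $t=2\pi^2\Phi_b/M$. The factor $1/Q$ gives a relative correction $-\nu/(\Phi_bM)$. The quadratic term of the square root gives $-\nu(\nu-1)/(2\Phi_bM)$. For $\nu=\frac12$ their sum is $-3/(8\Phi_bM)$, in agreement with (4.8).

To read off the spectrum, we start from

$$
\int_0^{\pi/2}d\alpha\,\cosh(2\pi\Phi_b\sin\alpha)\cosh(L\Phi_b\cos\alpha)=\frac\pi2I_0(\Phi_bM).
$$

Differentiating with respect to $L$ and setting $k=\Phi_b\sin\alpha$ gives

$$
\widehat Z=2\sqrt\pi\int_0^{\Phi_b}dk\,\cosh(2\pi k)\,\big(e^{-LE_-(k)}-e^{-LE_+(k)}\big),\qquad E_\pm=\Phi_b\pm\sqrt{\Phi_b^2-k^2}.
\tag{4.9}
$$

This is the $\mathcal N=1$ density of states with the two branches of the $T\bar T$-deformed energy. The deformation that was assumed for JT supergravity in [9,14] follows here from the integral over boundary supercurves.

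For $\nu=\frac32$ the same calculation gives $\widehat Z=4\pi^{7/2}L\Phi_b^2M^{-2}I_2(\Phi_bM)\,e^{-\Phi_bL}$. This reproduces the known bosonic result [10,11].

## 5 Conclusion

We have derived the edge mode action of $\mathcal N=1$ JT supergravity at finite cutoff. The super-extrinsic curvature makes the Dirichlet variational principle well posed in superconformal gauge, and it satisfies the super-Riccati equation (3.16) on every boundary curve. For $K>-1$, the super-Gauss map turns the action into the square root (3.26), with the same $OSp(2|1)$ gauging as at infinite cutoff. These results involve no approximation and no choice of measure.

The partition function (4.7) also relies on the two requirements on the measure in Section 4.1. They fix the entire loop expansion. The exponentially small terms depend on the integration domain as well, and we do not claim to have determined them uniquely. In particular, (4.2) is not a sum over the microscopic self-avoiding or self-overlapping curves of [20,21]. In the bosonic theory, open-channel quantization [22] gives different non-perturbative corrections.

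Two extensions remain open. When $K\le-1$ somewhere on the boundary, the Gauss map is no longer a diffeomorphism, and our derivation of (3.26) does not apply. For $\mathcal N=2$ and $\mathcal N=4$, the moving frame also carries an R-symmetry connection. It would be interesting to know whether a single change of time still reduces those actions to functions of the super-Schwarzian action.

## Appendix A: Conventions and Identities in Superspace

Take a chart with $z=x+iy$ in which the boundary is $y=0$, $\theta=\bar\theta$. Integration over a supermanifold with boundary requires a boundary-defining function [23], and we use $Y=2y+i\theta\bar\theta$. A superconformal change of chart that preserves the boundary multiplies $Y$ by a positive invertible function, so the region $Y>0$ is independent of the chart. Expanding the step function of $Y$ gives

$$
\int_{\mathcal M}F=\int_{y>0}dx\,dy\,\partial_{\bar\theta}\partial_\theta F+\frac i2\int dx\,F\big|_{y=\theta=\bar\theta=0}.
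\tag{A.1}
$$

Let $G=G_0+\theta G_1+\bar\theta G_2+\theta\bar\theta G_3$ have compact support in the chart. The bottom and top components of $DG$ are $G_1$ and $\partial_zG_2$. Those of $\bar DG$ are $G_2$ and $-\partial_{\bar z}G_1$. Substituting in (A.1), we get the Stokes formula

$$
\int_{\mathcal M}DG=\int_{\mathcal M}\bar DG=\frac i2\int dx\,(G_1+G_2)\big|_{y=0}=\frac i2\int dx\,d\theta\,G\big|_{y=0,\ \bar\theta=\theta}.
\tag{A.2}
$$

Next let $(\tau,\xi)$ be superconformal, and set $P=\mathcal D_\eta\xi$ and $\gamma=\mathcal D_\eta\log P$. Then $\mathcal D_\eta=PD_\xi$ and $\mathrm{sSch}[\tau,\xi]=\dot\gamma-\gamma\mathcal D_\eta\gamma$. For any $F(\tau,\xi)$,

$$
\mathcal D_\eta\frac FP=D_\xi F-\gamma\frac FP,\qquad
\mathcal D_\eta^2\frac FP=PD_\xi^2F+\gamma D_\xi F-(\mathcal D_\eta\gamma)\frac FP .
$$

One more derivative gives the standard identity

$$
\big(\mathcal D_\eta^3+\mathrm{sSch}[\tau,\xi]\big)\frac FP=P^2D_\xi^3F .
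\tag{A.3}
$$

## Appendix B: Reconstruction of the Wiggling Boundary

Let $(\tau,\xi)\in\mathrm{SDiff}(S^{1|1})$ with $\mathcal D_\eta\xi>0$. Define $U$ by (3.23) and $\mathcal S=\mathcal G+\eta\mathcal L$ by (3.24), and choose $\rho>0$ with $\rho^2>\mathcal L$. Then $U$ obeys (3.20) and (3.22). By (3.21), the vectors

$$
X=\rho^{1/2}U\big|_{\eta=0},\qquad W=\rho^{-1/2}\dot U\big|_{\eta=0},\qquad \Xi=\mathcal D_\eta U\big|_{\eta=0}
$$

satisfy (3.13). Inverting (3.19), we set

$$
ds=\Big(\rho-\frac{\mathcal L}\rho\Big)d\varphi,\qquad a=1+b=\frac{\rho^2}{\rho^2-\mathcal L},\qquad \chi=\frac{a\,\mathcal G}{\rho^{3/2}} .
\tag{B.1}
$$

Equation (3.20) then becomes (3.18).

We extend the frame to superfields by

$$
X\to X+\vartheta(\Xi+\chi W),\qquad W\to W-\vartheta\chi X,\qquad \Xi\to\Xi+\vartheta W .
\tag{B.2}
$$

By (3.18), these solve (3.11) with $\mathcal K=2(\chi+\vartheta b)$. Equations (3.11) in turn imply

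$$
\begin{aligned}
\mathcal D\langle X,W\rangle&=\tfrac12\mathcal D\|\Xi\|^2=-(W|\Xi),\\
\mathcal D(W|\Xi)&=-\tfrac12\mathcal K\,(X|\Xi),\\
\mathcal D(X|\Xi)&=\langle X,W\rangle-\|\Xi\|^2+\tfrac12\mathcal K\,(W|\Xi).
\end{aligned}
$$

The right sides vanish at $\vartheta=0$, so (3.13) holds for the superfields.

Put $\Psi=X+iW$. Its first component is invertible because $\langle X,W\rangle=1$, so we can define the curve by $\Psi=\Psi_1\,(1,z,\theta)$. Equations (3.10), (3.13) and (3.14) give

$$
\begin{aligned}
0&=(\Psi|\mathcal D\Psi)=\Psi_1^2\,(\mathcal Dz-\theta\mathcal D\theta),\\
1&=\langle\Psi,\Psi'\rangle=(\Psi_1\mathcal D\theta)^2,\\
2i&=\langle\bar\Psi,\Psi\rangle=iY\,\Psi_1\bar\Psi_1 .
\end{aligned}
\tag{B.3}
$$

The body of $\Psi_1\mathcal D\theta$ equals that of $\Xi_3$, which is $1$. Hence $\Psi_1=1/p$, and the curve satisfies the embedding conditions (3.1). It is closed because $\Psi(s+L,-\vartheta)=-\Psi(s,\vartheta)$. Its turning number is one, by the count of zeros in Section 3.3.

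Finally, let $\mathcal K_*$ and $\Xi_*$ be the curvature and frame vector computed from this curve. Subtracting the two versions of (3.10) gives $\Xi-\Xi_*=\frac i2(\mathcal K-\mathcal K_*)\Psi$. The imaginary part is $(\mathcal K-\mathcal K_*)X=0$. At each point one of $X_1,X_2$ is invertible, so $\mathcal K_*=\mathcal K$ and $\Xi_*=\Xi$. In particular $K=2a-1>-1$ in the body, and the construction of Section 3.3 returns the original $(\rho,\tau,\xi)$.

Conversely, the frame of any curve has the form (B.2), by (3.11). Starting from a curve therefore also returns that curve, and the two constructions are inverse to each other.
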